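\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\CK}{\mathcal K}
\newcommand{\hK}{\widehat K}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sub}{\subseteq}
\renewcommand{\phi}{\varphi}
\newenvironment{claimproof}
{\proof\renewcommand*\qedsymbol{$\square$ (claim)}}{\endproof}

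\title{On Taylor's theorem in weakly o-minimal and dp-minimal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that definable functions in a weakly o-minimal theory of fields are generically $C^r$ for every $r$, and satisfy Taylor's formula with coefficients in the Cauchy completion. The same holds in a larger class of dp-minimal fields, which includes the P-minimal fields and the C-minimal fields of residue characteristic $0$. We also show that every dp-minimal expansion of an ordered field has the exchange property.
\end{abstract}

\maketitle

\section{Introduction}

A theory of ordered structures is weakly o-minimal if, in all of its models, the definable subsets of the line have finitely many convex components. Macpherson, Marker and Steinhorn \cite[Problems 3 and 4]{MMS} asked how smooth the definable functions of a weakly o-minimal field must be, and whether algebraic closure in such a field satisfies exchange. For weakly o-minimal theories, Johnson \cite{JW} proved exchange and found a definable function with no point of differentiability. Acosta, Halevi, Hasson, Johnson and Peterzil \cite[Theorems 1 and 5.11]{AHHJP} then showed that the first derivative does exist generically, provided that it may take values in the Cauchy completion $\hK$ of the field $K$.

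This leaves two questions. The first is whether definable functions can be approximated by polynomials to higher order. Differentiating repeatedly does not settle this, since the usual proof of Taylor's formula rests on Rolle's theorem, which fails in this setting. The second is whether weak o-minimality is needed. The natural generality is that of dp-minimal fields of characteristic $0$ (see \cite[Question 1.2]{JW}), where a definable set may have infinitely many convex components and there may be no order at all. We answer the first question positively, and do so for a large class of dp-minimal fields.

Let $\CK$ be an expansion of a field $K$ of characteristic $0$. We call $\CK$ \emph{admissible} if its theory is dp-minimal and it defines one of the following:
\begin{enumerate}
\item[(a)] a field ordering;
\item[(b)] a nontrivial valuation whose residue field has characteristic $0$ and is strongly minimal in the induced structure;
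\item[(c)] a finitely ramified valuation with finite residue field.
\end{enumerate}
We write $|\cdot|$ for the absolute value in case (a), and for the valuation, written multiplicatively, in the other cases. It determines the topology and the completion $\hK$, and we put $\|x\|=\max_i|x_i|$. We call $\CK$ \emph{scale-connected} if every definable subset of $K^\times$ whose germ at $0$ is fixed by all dilations $x\mapsto\lambda x$, $\lambda\in K^\times$, has the germ of $\emptyset$ or of $K^\times$.

Ordered fields with a weakly o-minimal theory are admissible and scale-connected. So are P-minimal fields, C-minimal fields of residue characteristic $0$, and all dp-minimal expansions of the ordered field $\mathbb R((t))$; see Example \ref{E:examples}. The main result (proved in Section \ref{s:several}) is:

\begin{introtheorem}\label{T:main}
Let $\CK$ be admissible and scale-connected, for instance an expansion of an ordered field with a weakly o-minimal theory. Let $U\sub K^m$ be open, $f:U\to K$ definable and $r\in\mathbb N$. There is a definable dense open set $U_r\sub U$ such that:
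\begin{enumerate}
\item The iterated partial derivatives of $f$ of order at most $r$ exist on $U_r$. They are continuous definable functions into $\hK$, and do not depend on the order of differentiation.
\item For each point of $U_r$ there are a neighborhood $V$ and $C\in K$ such that, for all $x,y\in V$ and all multi-indices $\beta$ with $|\beta|\le r$,
\[
\Big|\partial^\beta f(y)-\sum_{|\alpha|\le r-|\beta|}\frac{\partial^{\alpha+\beta}f(x)}{\alpha!}(y-x)^\alpha\Big|\le |C|\,\|y-x\|^{r-|\beta|+1}.
\]
\end{enumerate}
\end{introtheorem}

The set $U\setminus U_r$ has dimension less than $m$, so it is finite when $m=1$. In the ordered case the values of the derivatives are definable nonvaluational cuts, that is, they lie in the field $\overline K_{nv}$ of \cite{AHHJP}. Thus the case $r=1$ contains the main theorem of \cite{AHHJP}, with the error $o(\|y-x\|)$ improved to $O(\|y-x\|^2)$. By Johnson's example, $\hK$ cannot be replaced by $K$. By an example of Le Gal and Rolin \cite{LR}, the set $U_r$ must depend on $r$ even in o-minimal structures.

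Without scale-connectedness we obtain finitely many derivatives in place of one (Theorem \ref{T:first}):

\begin{introtheorem}\label{T:intro first}
Let $\CK$ be admissible, for instance any dp-minimal expansion of an ordered field. Let $U\sub K$ be open and $f:U\to K$ definable. There is a partition of $K^\times$ into definable sets $Q_1,\dots,Q_k$, each accumulating at $0$, such that for all but finitely many $a\in U$ the limits
\[
\lim_{\substack{x,y\to a\\ y-x\in Q_i}}\frac{f(y)-f(x)}{y-x}\qquad(1\le i\le k)
\]
exist in $\hK$.
\end{introtheorem}

The same method extends the exchange theorem of \cite{JW} (Theorem \ref{T:exchange}):

\begin{introtheorem}\label{T:intro exchange}
Algebraic closure satisfies exchange in every admissible field, and in particular in every dp-minimal expansion of an ordered field.
\end{introtheorem}

For valued fields, the closest earlier results are the following. Generic differentiability in P-minimal fields is due to Johnson \cite{JP}, after work of Kuijpers and Leenknegt \cite{KL}; a Taylor expansion is anticipated in \cite[Remark 5.14]{JP}. In \cite{JC}, Johnson proved exchange for all C-minimal fields, and generic differentiability for the definably complete ones of characteristic $0$. His results allow infinite residue fields of positive characteristic, which ours do not. Taylor approximation is known under the different hypothesis of $1$-h-minimality \cite{CHR}.

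All three theorems are deduced from one statement about slopes of secants, Theorem \ref{T:secants}. The idea of obtaining a contradiction by intersecting a graph with a well chosen line comes from \cite[Appendix A]{JW} and \cite[Theorem 4.3]{AHHJP}. The feature that gives higher order information is that Theorem \ref{T:secants} tests a function on balls defined over a small model, while the function itself may involve arbitrary parameters. It can therefore be applied to an infinite magnification of a Taylor remainder, where it takes the place of Rolle's theorem.

\section{Preliminaries and Notation}\label{s:prelim}

Definable means definable with parameters. A theory is \emph{dp-minimal} if, given two mutually indiscernible sequences and one element of the home sort, at least one of the sequences is indiscernible over that element. Such theories are NIP. Admissibility and scale-connectedness are preserved under elementary equivalence, once we name the parameters defining the ordering or valuation. The \emph{germ} of a subset of $K$ always means its germ on punctured neighborhoods of $0$.

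\begin{example}\label{E:examples}
Weakly o-minimal, C-minimal and P-minimal theories are dp-minimal; see \cite{DGL,JW}.
\begin{enumerate}
\item A weakly o-minimal field falls under (a). It has four germs of definable sets, and the two nontrivial ones are interchanged by $x\mapsto -x$. So it is scale-connected.
\item A C-minimal field of residue characteristic $0$ falls under (b), and has only the two trivial germs.
\item A P-minimal field falls under (c). Each germ is that of a union of cosets of $(K^\times)^n$ for some $n$, and dilations permute these cosets transitively. So it is scale-connected.
\item An admissible field containing some $\pi\ne0$ with $\pi^n\to0$ is scale-connected. Indeed, suppose that the germ of $Q$ is dilation invariant. Choose $\eta\neq0$ such that $x\in Q\Leftrightarrow\pi x\in Q$ whenever $0<|x|<|\eta|$. For $x,y$ in this range and large $n$, invariance under $y/x$ gives $\pi^nx\in Q\Leftrightarrow\pi^ny\in Q$. Hence $x\in Q\Leftrightarrow y\in Q$. This applies to every dp-minimal expansion of the ordered field $\mathbb R((t))$, which is itself dp-minimal \cite{JSW} but not weakly o-minimal.
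\end{enumerate}
\end{example}

A function $F$ from a definable set to $\hK$ is \emph{definable} if the relation $|F(x)-c|<|\eta|$, with $c,\eta$ ranging over $K$, is definable. By the density of $K$ in $\hK$, such functions are closed under the field operations, and comparisons $|F(x)|\le|G(x)|$ between them are definable. By the Cauchy criterion, the set of $x$ for which $\lim_{t\to0}F(x,t)$ exists in $\hK$ is definable, and the limit is a definable function of $x$. These definitions are uniform across models.

It is therefore enough to prove our theorems in an elementary extension. For Theorem \ref{T:main}, note that the largest open set on which (1) and (2) hold is definable over the parameters of $f$.

\textbf{From now on, $\CK$ is a sufficiently saturated admissible field, and $M,N$ denote small elementary substructures.}

\begin{notation}
Let $B=\{x\in K:|x|<1/2\}$ in case (a), and $B=\{x\in K:|x|<1\}$ otherwise. Let $\widehat B\sub\hK$ be given by the same inequality. A \emph{ball} is a set $a+\lambda B$ with $a\in K$ and $\lambda\in K^\times$. It is an \emph{$M$-ball} if $a,\lambda\in M$. A \emph{box} ($M$-box) is a product of balls ($M$-balls). We stress that an $M$-ball is a subset of $K$, not of $M$.

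For $x,y\in\hK$, write $x\lesssim y$ if $|x|\le|\lambda y|$ for some $\lambda\in M^\times$. Write $x\asymp y$ if $x\lesssim y\lesssim x$, and $x\ll y$ if $y\not\lesssim x$. These symbols always refer to the model called $M$. They describe a valuation on $\hK$ that is trivial on $M$, with ring $O_M=\{x:x\lesssim1\}$ and maximal ideal $\mu_M=\{x:x\ll1\}$. The ideal $\mu_M$ is a neighborhood of $0$, and every element of $1+\widehat B$ is $\asymp1$. If $V$ is an $M$-ball and $x\in V\cap M$, then $V$ contains all $y\in K$ with $y-x\ll1$.

For $x\ne y$ we put $F[x,y]=\frac{F(y)-F(x)}{y-x}$, and call this a \emph{slope} of $F$.
\end{notation}

We use two results from the literature.

\begin{fact}[{\cite[Proposition 3.6]{JSW}, \cite[Lemmas 2.3, 2.6 and 3.5]{SW}}]\label{F:top}
Let $X\sub K^m$ be definable.
\begin{enumerate}
\item $X$ has nonempty interior if and only if it has dp-rank $m$. For $m=1$ this means that $X$ is infinite.
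\item If $X$ has empty interior then it is nowhere dense.
\item If $X$ has nonempty interior and is the union of a definable family that is directed under inclusion, then some member of the family has nonempty interior.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Lemma 3.5]{JSW}}]\label{F:germs}
The members of a definable family of subsets of $K$ have only finitely many distinct germs.
\end{fact}

\begin{remark}\label{R:germs}
We note some consequences.
\begin{enumerate}
\item Each germ occurring in an $M$-definable family is the germ of an $M$-definable member. Two $M$-definable sets with the same germ contain the same nonzero elements of $\mu_M$.
\item The dilations fixing the germ of a definable set form a subgroup of finite index in $K^\times$.
\item The cosets of $(K^\times)^n$ have distinct germs, so there are finitely many of them, and each meets $M$. Hence for every $c\in K^\times$ there is $\rho\in K^\times$ with $\rho^n\asymp c$.
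\end{enumerate}
\end{remark}

In order to differentiate more than once, we need a class of $\hK$-valued functions that is closed under derivatives.

\begin{definition}
Let $U\sub K^m$ be definable and open. A function $F:U\to\hK$ is \emph{tame} if it is definable and there is a definable family $(g_t)$ of functions $U\to K$ with the following property: for every finite $X\sub U$ and $\eta\in K^\times$, there is $t$ such that $|g_t-F|<|\eta|$ on $X$.
\end{definition}

\begin{lemma}\label{L:tame}
\begin{enumerate}
\item Definable functions into $K$ are tame. Tame functions are closed under sums, products, affine substitutions over $K$, and partial derivatives on definable open sets where these exist.
\item If $F:U\to\hK$ is tame, $X\sub U$ is small and $\eta\in K^\times$, then there is a definable $g:U\to K$ with $|g-F|<|\eta|$ on $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), only derivatives need comment. For $\partial_iF$, use the family $(g_t(x+se_i)-g_t(x))/s$, extended by $0$ where it is undefined. Given $X$ and $\eta$, choose first $s$ and then $t$.

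For (2), choose for each $x\in X$ a ball $V_x$ all of whose points are within $|\eta|$ of $F(x)$, and which contains every element of $K$ sufficiently close to $F(x)$. The conditions $g_t(x)\in V_x$ on $t$ are finitely satisfiable, so saturation applies.
\end{proof}

\section{Some basic properties of admissible fields}

The aim of this section is to show that a finite-to-one definable function is injective on some $M$-ball, even when it is not defined over $M$.

\subsection{Two combinatorial lemmas}

The first lemma is a variant of Fact \ref{F:germs}. Let $(D_i)_{i<\omega}$ be pairwise disjoint members of a definable family of subsets of $K$, and fix a nonprincipal ultrafilter $\mathcal U$ on $\omega$. Call $Y\sub K$ \emph{negligible} if $\{i:Y\cap D_i\ne\emptyset\}\notin\mathcal U$. The negligible sets form an ideal containing the finite sets.

\begin{lemma}\label{L:negligible}
A definable family of subsets of $K$ has only finitely many members modulo negligible sets.
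\end{lemma}
\begin{proof}
Suppose that $Y_0,Y_1,\dots$ are pairwise inequivalent members. For each $k$ there are infinitely many $i$ such that $D_i$ meets $Y_j\triangle Y_{j'}$ for all $j<j'<k$. By compactness and Ramsey's theorem, there are members $(D'_i)_{i<\omega}$ and $(Y'_j)_{j<\omega}$ of the two families, with mutually indiscernible sequences of parameters, such that the $D'_i$ are pairwise disjoint and each meets every $Y'_j\triangle Y'_{j'}$ with $j\ne j'$. Neither sequence is indiscernible over a point of $D'_0\cap(Y'_0\triangle Y'_1)$. This contradicts dp-minimality.
\end{proof}

Say that $Y$ \emph{splits} $V$ if both $V\cap Y$ and $V\setminus Y$ are nonempty.

\begin{lemma}\label{L:split}
Let $U\sub K^m$ be an $M$-box, and let $Y\sub K^m$ be definable over arbitrary parameters. Then some $M$-box $V\sub U$ is not split by $Y$.
\end{lemma}
\begin{proof}
Write $Y=\phi(K^m,b)$, and suppose that $Y$ splits every $M$-box $V\sub U$. Each factor of such a $V$ contains infinitely many pairwise disjoint $M$-balls, and every product of these balls meets both $Y$ and its complement. Thus $V\cap Y$ and $V\setminus Y$ have dp-rank $m$, so both contain boxes.

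Given finitely many $M$-boxes in $U$, elementarity now gives $b'\in M$ such that each of them contains an $M$-box on which $\phi(x,b')$ holds, and another on which it fails. Starting from $U$ and repeating this $k$ times, we obtain $k$ instances of $\phi$ all of whose $2^k$ Boolean combinations are consistent. This contradicts NIP.
\end{proof}

\subsection{Injectivity on a ball}

In the ordered case the next proposition is almost immediate. In the valued cases we average over the fibers, as in proofs of Newman's theorem \cite{New} that a nontrivial periodic map of a manifold cannot have uniformly small orbits.

\begin{proposition}\label{P:injective}
Let $U$ be an $M$-ball, and let $g:U\to K$ be a finite-to-one function, definable over arbitrary parameters. Then $g$ is injective on some $M$-ball contained in $U$.
\end{proposition}
\begin{proof}
By saturation, the fibers of $g$ have bounded size. Choose an $M$-ball $V\sub U$ for which the largest size $n$ of a fiber of $g|_V$ is as small as possible. Let $E$ be the equivalence relation on $V$ whose classes are these fibers. By the choice of $V$,
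\begin{equation}\label{eq:classes}
\text{every $M$-ball in $V$ contains an $E$-class of size $n$.}
\end{equation}
Suppose that $n\ge2$. In case (a), the set of least elements of $E$-classes splits every $M$-ball in $V$, contradicting Lemma \ref{L:split}. So assume that we are in case (b) or (c), with valuation ring $\mathcal O$ and maximal ideal $\mm$. For $x\in V$ put
\[
w(x)=\sum_{x'Ex}(x-x').
\]
On a class of size $n$, the values of $w$ have sum $0$. They are pairwise distinct, because the characteristic is $0$.

\begin{claim}
The function $|w|$ is constant on some $M$-ball in $V$.
\end{claim}
\begin{claimproof}
Suppose not, and let $V_1,\dots,V_k\sub V$ be $M$-balls. By \eqref{eq:classes} and elementarity, some instance over $M$ of the formula defining $E$ is an equivalence relation $E_0$ on $V$ with an $n$-element class $C_j\sub V_j\cap M$ for each $j$. Choose distinct $x_j,y_j\in C_j$.

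For all $(\lambda,s)$ in a small enough $M$-box around $(1,0)$, we have $\lambda\neq0$ and $\lambda C_j+s\sub V_j$ for every $j$. Inside this box, the set
\[
\{(\lambda,s):|w(\lambda x_j+s)|=|w(\lambda y_j+s)|\}
\]
contains no $M$-box. Indeed, $(\lambda,s)\mapsto(\lambda x_j+s,\lambda y_j+s)$ is a linear automorphism over $M$, so otherwise $|w(x)|=|w(y)|$ would hold on an $M$-box, making $|w|$ constant on an $M$-ball. Applying Lemma \ref{L:split} $k$ times, we find $(\lambda,s)$ in the box such that $|w|$ is nonconstant on each $\lambda C_j+s$.

Let $E_1$ be the image of $E_0$ under $x\mapsto\lambda x+s$, restricted to $V\cap(\lambda V+s)$. Let $Y$ be the set of points which minimize $|w|$ within their $E_1$-class. Then $Y$ splits each $\lambda C_j+s$, and hence each $V_j$. Only the parameters of the formula defining $Y$ depend on $V_1,\dots,V_k$. By saturation, a single instance of this formula splits all $M$-balls in $V$, contradicting Lemma \ref{L:split}.
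\end{claimproof}

By \eqref{eq:classes}, the constant value of $|w|$ is not $0$. After multiplying $w$ by a scalar, we have $w(V')\sub\mathcal O^\times$ for some $M$-ball $V'\sub V$.

We next find an $M$-ball in $V'$ on which $w$ is constant modulo $n\mm$. If $w$ takes finitely many values modulo $n\mm$ on some $M$-ball in $V'$, this follows from Lemma \ref{L:split}. That covers case (c), in which $\mathcal O/n\mm$ is finite. Otherwise we are in case (b), so $n\mm=\mm$, and the residues of $w$ on each $M$-ball in $V'$ form a cofinite set. By saturation, one residue is attained on all of these balls. By Lemma \ref{L:split}, its preimage contains an $M$-ball.

Take a class $\{x_1,\dots,x_n\}$ in the ball just found. Then $0=\sum_iw(x_i)\equiv nw(x_1)$ modulo $n\mm$. This is impossible, since $w(x_1)$ is a unit.
\end{proof}

\section{Slopes of definable maps}

\subsection{Persistent slopes}

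Let $U$ be an $M$-ball and $G:U\to\hK$. Call a set $D\sub\hK$ \emph{persistent} for $G$ if every $M$-ball in $U$ contains points $x\ne y$ with $G[x,y]\in D$.

\begin{theorem}\label{T:secants}
Let $U$ be an $M$-ball, and let $G:U\to\hK$ be tame, over arbitrary parameters.
\begin{enumerate}
\item Let $(D_i)_{i<\omega}$ be pairwise disjoint open subsets of $\hK$ whose traces on $K$ belong to one definable family. Then some $D_i$ is not persistent.
\item Only finitely many $\asymp$-classes are persistent.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Suppose that every $D_i$ is persistent. This is witnessed by a small set of pairs $(x,y)$. Since the $D_i$ are open, saturation gives $\eta\neq0$ such that changing the values of $G$ by less than $|\eta|$ preserves all these witnesses. By Lemma \ref{L:tame}(2), we may therefore assume that $G$ takes values in $K$.

For a ball $V\sub U$, let $S(V)$ be the set of slopes of $G|_V$. If $V$ is an $M$-ball, then $S(V)$ is not negligible with respect to $(D_i\cap K)_{i<\omega}$. By Lemma \ref{L:negligible}, we can choose an $M$-ball $V$ for which $S(V)$ is minimal under inclusion modulo negligible sets. Then $S(V)\setminus S(V')$ is negligible for every $M$-ball $V'\sub V$. Any finite intersection of the sets $S(V')$ is thus non-negligible, and in particular infinite. By saturation, there are two distinct elements $d,d'$ lying in every $S(V')$. So neither $G(x)-dx$ nor $G(x)-d'x$ is injective on any $M$-ball in $V$.

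By Lemma \ref{L:split}, we may shrink $V$ so that $G(x)-dx$ is locally constant either at no point of $V$, or at every point of $V$. In the first case its fibers in $V$ have empty interior, so they are finite. In the second case $G(x)-d'x$ is locally injective, so its fibers in $V$ are finite. Both cases contradict Proposition \ref{P:injective}.

(2) Suppose that $c_0,c_1,\dots\in K^\times$ represent distinct persistent classes. There is $\theta\in K$ with $\theta\gg1$ and $\theta^2c_i\ll c_j$ whenever $c_i\ll c_j$, because these conditions are finitely satisfiable in $M$. The sets $D_i=\{z:|c_i/\theta|<|z|<|\theta c_i|\}$ then contradict (1).
\end{proof}

The first consequence is that tame functions are generically locally Lipschitz.

\begin{corollary}\label{C:lipschitz}
Let $U$ be an $M$-ball, and let $F:U\to\hK$ be tame and definable over $M$. There is an $M$-ball $V\sub U$ on which every nonzero slope of $F$ is $\asymp1$.
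\end{corollary}
\begin{proof}
For a ball $V\sub U$, let $R(V)$ be the set of $c\in K^\times$ such that $c(1+\widehat B)$ contains a slope of $F|_V$. It meets the same $\asymp$-classes as the set of nonzero slopes of $F|_V$. By Fact \ref{F:germs}, we can choose an $M$-ball $V$ such that the germs of $R(V)$ and $R(V)^{-1}$ do not change when $V$ is replaced by a smaller $M$-ball. By Remark \ref{R:germs}(1), the class of each $c\in R(V)$ with $c\not\asymp1$ is then persistent for $F|_V$.

If such a $c$ exists, then one of the $M$-definable sets $R(V)$, $R(V)^{-1}$ meets $\mu_M$, and hence accumulates at $0$. This yields infinitely many persistent classes, contradicting Theorem \ref{T:secants}(2).
\end{proof}

The second is a form of equicontinuity for bounded families.

\begin{corollary}\label{C:equi}
Let $U$ be an $M$-ball, and let $G:U\to O_M$ be tame, over arbitrary parameters. For every $\epsilon\in M^\times$ there is an $M$-ball $V\sub U$ such that $|G(x)-G(y)|\le|\epsilon|$ for all $x,y\in V$.
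\end{corollary}
\begin{proof}
Suppose not. Let $\epsilon'=\epsilon/2$ in case (a), and $\epsilon'=\epsilon$ otherwise. For an $M$-ball $V\sub U$, let $Z(V)$ be the definable set of $s\ne0$ for which there are $x,y\in V$ with
\[
y-x\in s(1+B)\quad\text{and}\quad|G(x)-G(y)|>|\epsilon'|.
\]
Fix $x\in V\cap M$. For all sufficiently small $s\in M^\times$, the set $x+s+sB$ is an $M$-ball in $V$. Two values of $G$ on it differ by more than $|\epsilon|$, so one of them differs from $G(x)$ by more than $|\epsilon'|$. Hence $s\in Z(V)$.

By saturation, there is a sequence $s_0\gg s_1\gg\cdots$ contained in every $Z(V)$. If $x,y$ witness $s_i\in Z(V)$, then $y-x\asymp s_i$ and $G(y)-G(x)\asymp1$. So the class of each $1/s_i$ is persistent, contradicting Theorem \ref{T:secants}(2).
\end{proof}

\subsection{The exchange property}

\begin{theorem}\label{T:exchange}
A locally constant definable function $f:U\to K$, with $U\sub K$ open, has finite image. Consequently, $\acl$ satisfies exchange.
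\end{theorem}
\begin{proof}
Suppose that the image is infinite. By saturation, there are $\lambda,\epsilon\in K^\times$ such that $f$ takes infinitely many values on
\[
X=\{x:|x|\le|\lambda|,\ x+\epsilon B\sub U,\text{ and $f$ is constant on }x+\epsilon B\}.
\]
Choose $N$ containing all these parameters, and $M\succ N$ containing a nonzero $\delta\in\mu_N$. The set $f(X)$ contains an $M$-ball $W$. Fix $\eta\in K^\times\cap\mu_M$, and define $h:X\to K$ by $h(x)=f(x)+\eta x$. The fibers of $h$ are discrete, so they are finite, of size at most $n$, say. For $y\in W$ let
\[
P_y(T)=T^{\,n-\#h^{-1}(y)}\prod_{h(x)=y}(T-x).
\]
The coefficients of $P_y$ are definable functions of $y$ with values in $O_N\sub O_M$. By Corollary \ref{C:equi}, they vary by at most $|\delta|$ on some $M$-ball $V\sub W$. Thus all $P_y$ with $y\in V$ have the same reduction $\overline P$ modulo $\mu_N$, which is monic of degree $n$.

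Each $b\in V\cap M$ equals $f(x)$ for some $x\in X\cap M$. Then $h(x)=b+\eta x\in V$, so the residue of $x$ modulo $\mu_N$ is a root of $\overline P$. Points of $X$ with the same residue have the same image under $f$. Hence $V\cap M$ has at most $n$ elements, which is absurd.

For exchange, suppose that $b\in\acl(Aa)$ and $a\notin\acl(Ab)$. Let $\phi(x,y)$ be an $A$-formula such that $\phi(a,y)$ isolates $\tp(b/Aa)$, with solutions $b_1,\dots,b_n$. We may assume that each set $\phi(x,K)$ is empty or has $n$ elements. The set $\phi(K,b_i)$ has finitely many non-interior points, and $a\notin\acl(Ab_i)$. So $a$ is an interior point for every $i$, and $\phi(x,K)=\{b_1,\dots,b_n\}$ for all $x$ near $a$.

Each elementary symmetric function of $\phi(x,K)$ is thus an $A$-definable function of $x$ that is constant near $a$. By the first part, it takes finitely many values on the set where it is locally constant, so its value at $a$ lies in $\acl(A)$. It follows that $b\in\acl(A)$.
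\end{proof}

\section{Generic Smoothness}

\subsection{The first derivative}

The following theorem implies Theorem \ref{T:intro first}. As in the P-minimal case \cite{KL,JP}, we first obtain finitely many candidate derivatives, and then compare them using the additivity of increments.

\begin{theorem}\label{T:first}
Let $U\sub K$ be open and $F:U\to\hK$ tame. There is a partition of $K^\times$ into definable sets $Q_1,\dots,Q_k$, with nonempty dilation invariant germs, such that for all but finitely many $a\in U$ and every $i$, the slope $F[x,y]$ converges in $\hK$ as $x,y\to a$ with $y-x\in Q_i$.

In particular, if $\CK$ is scale-connected, then $F'(a)=\lim_{x,y\to a}F[x,y]$ exists for all but finitely many $a\in U$.
\end{theorem}
\begin{proof}
Consider the definable family
\[
Y(a,c,\eta)=\{t\neq0:a+t\in U,\ |F[a,a+t]-c|<|\eta|\}\qquad(a\in U,\ c,\eta\in K).
\]
It has finitely many germs. Those which are dilation invariant generate a finite Boolean algebra of germs. Let $Q_1,\dots,Q_k$ be a definable partition of $K^\times$ representing its atoms.

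For $\delta\in K^\times$, call a ball $W\sub U$ \emph{$\delta$-good} if, for each $i$, any two slopes $F[x,y]$ with $x,y\in W$ and $y-x\in Q_i$ differ by at most $|\delta|$. It suffices to show that every ball $U_0\sub U$ contains a $\delta$-good ball. Indeed, the set $X_\delta$ of points of $U$ lying in no $\delta$-good ball then has empty interior. The $X_\delta$ form a directed definable family, so their union is finite by Fact \ref{F:top}. Outside this union the Cauchy criterion applies.

Fix $\delta$ and $U_0$, and choose $N$ over which $F$, $U_0$ and $\delta$ are defined. By Corollary \ref{C:lipschitz}, we may assume that all slopes of $F|_{U_0}$ lie in $O_N$. Choose $M\succ N$ containing a nonzero $\epsilon\in\mu_N$, and put $I=K^\times\cap\mu_M$. Let $U_1\sub U_0$ be an $M$-ball with $U_1+I\sub U_0$.

\begin{claim}\label{C:uniform}
There is an $M$-ball $V\sub U_1$ such that, for all $t\in I$,
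\begin{equation}\label{eq:osc}
|F[x,x+t]-F[y,y+t]|\le|\epsilon^2|\quad\text{for all }x,y\in V.
\end{equation}
\end{claim}
\begin{claimproof}
Let $Z(V)$ be the set of $t\ne0$ such that $V+t\sub U_0$ and \eqref{eq:osc} holds. It grows as $V$ shrinks. By Fact \ref{F:germs}, we can choose an $M$-ball $V\sub U_1$ for which the germ of $Z(V)$ is maximal. Given $t\in I$, apply Corollary \ref{C:equi} to $x\mapsto F[x,x+t]$. This gives an $M$-ball $V'\sub V$ with $t\in Z(V')$. The $M$-definable sets $Z(V')$ and $Z(V)$ have the same germ, so $t\in Z(V)$.
\end{claimproof}

Fix $a\in V\cap M$. For $t\in I$, let $\sigma(t)\in O_N/\mu_N$ be the residue of $F[a,a+t]$. By Claim \ref{C:uniform}, it is also the residue of $F[x,x+t]$ for every $x\in V$.

\begin{claim}\label{C:invariant}
The function $\sigma$ has finite image, and $\sigma(ut)=\sigma(t)$ for all $u\in N^\times$ and $t\in I$.
\end{claim}
\begin{claimproof}
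Let $t\in I$. Every $M$-ball in $V$ contains a pair $x,x+t$. So by \eqref{eq:osc}, the disc $\{z:|z-F[a,a+t]|<|\epsilon|\}$ is persistent for $F|_V$. Different values of $\sigma$ give disjoint discs, so the image of $\sigma$ is finite by Theorem \ref{T:secants}(1).

Let $u\in N\setminus\{0,-1\}$. Reducing the identity
\[
(1+u)F[a,a+t+ut]=F[a,a+t]+uF[a+t,a+t+ut]
\]
modulo $\mu_N$, and viewing $N$ as a subfield of $O_N/\mu_N$, we obtain
\[
u\big(\sigma(t+ut)-\sigma(ut)\big)=\sigma(t)-\sigma(t+ut).
\]
If $\sigma(ut)\ne\sigma(t)$, then the coefficient of $u$ is nonzero, so $u$ is determined by three values of $\sigma$. Hence the subgroup $\{u\in N^\times:\sigma(ut)=\sigma(t)\text{ for all }t\in I\}$ is cofinite in the infinite group $N^\times$. It is therefore all of $N^\times$.
\end{claimproof}

Since $\sigma$ has finite image, each of its fibers has the form $I\cap Y(a,c,\eta)$, where $c\in K$ represents the value and $\eta\in N^\times$ is small enough. By Claim \ref{C:invariant}, the germ of the fiber is invariant under $N^\times$. By Remark \ref{R:germs}(1) it is the germ of an $N$-definable set, so by elementarity it is invariant under $K^\times$. It thus belongs to our Boolean algebra. Consequently $\sigma$ is constant near $0$ on each $Q_i$. As $\delta\in N$, every sufficiently small ball around $a$ is $\delta$-good.
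\end{proof}

\begin{question}
Do the $k$ limits in Theorem \ref{T:first} agree generically, even if $\CK$ is not scale-connected?
\end{question}

Scale-connectedness is used below only to ensure that they do.

\subsection{Taylor's formula}

\textbf{For the rest of the paper, $\CK$ is also scale-connected.}

By Theorem \ref{T:first} and Lemma \ref{L:tame}, each iterated derivative $F^{(j)}$ of a tame function of one variable exists, and is tame, outside a finite set. Write
\[
T^n_xF(y)=\sum_{j=0}^n\frac{F^{(j)}(x)}{j!}(y-x)^j.
\]

\begin{proposition}\label{P:taylor}
Let $F$ be a tame function on a ball $U$, and let $n\in\mathbb N$. There are a ball $V\sub U$ and $C\in K$ such that
\[
|F(y)-T^n_xF(y)|\le|C|\,|y-x|^{n+1}\quad\text{for all }x,y\in V.
\]
\end{proposition}
\begin{proof}
We use induction on $n$, for all $F$ at once. The case $n=0$ follows from Corollary \ref{C:lipschitz}, with any $C\gg1$.

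Let $n\ge1$. Shrink $U$ so that $F',\dots,F^{(n)}$ exist on it, and apply the inductive hypothesis to each of them. After shrinking $U$ again, and choosing $M$ to contain the resulting constants, we have
\begin{equation}\label{eq:ind}
F^{(j)}(x)-T_a^{n-j}F^{(j)}(x)\lesssim(x-a)^{n-j+1}\qquad(a,x\in U,\ 1\le j\le n).
\end{equation}
Put
\[
\phi(x,y)=\frac{F(y)-T^n_xF(y)}{y-x}.
\]
For each $x$, this tends to $0$ as $y\to x$.

Consider the set of $x\in U$ for which there are $C,\eta\in K^\times$ with $|\phi(x,y)|\le|C|\,|y-x|^n$ whenever $0\ne y-x\in\eta B$. If it has interior, then by Fact \ref{F:top}(3) one pair $C,\eta$ works on a whole ball, and any small enough ball inside that one is as required. So assume that this set is finite, and shrink $U$ to avoid it. Then
\begin{equation}\label{eq:bad}
\text{for every }x\in U,\quad \phi(x,y)/(y-x)^n\text{ is unbounded as }y\to x.
\end{equation}

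We shall derive a contradiction by magnifying a Taylor remainder of $F$. The first step is to find a scale $\rho$ at which \eqref{eq:bad} has witnesses of infinitely many magnitudes.

\begin{claim}\label{C:scale}
There are a ball $a+\rho B\sub U$ and elements $c_i\in K$ with $\rho^n\ll c_1\ll c_2\ll\cdots$, such that for every $x\in a+\rho B$ and every $i$ there is $y\in U\setminus\{x\}$ with $y-x\ll\rho$ and $\phi(x,y)\asymp c_i$.
\end{claim}
\begin{claimproof}
For $x\in U$ and $\epsilon\in K^\times$, let $A(x,\epsilon)$ be the set of $c\in K^\times$ for which there is $y\in U\setminus\{x\}$ with
\[
\phi(x,y)\in c(1+\widehat B)\quad\text{and}\quad|y-x|^n\le|\epsilon c|.
\]
By \eqref{eq:bad}, and since $\phi(x,y)\to0$, each $A(x,\epsilon)$ accumulates at $0$. These sets form a definable family, and they shrink as $|\epsilon|$ decreases. By Fact \ref{F:germs}, for each $x$ there is a least one among their germs, and it has finitely many possible values as $x$ varies. It is therefore constant on an infinite definable set, and so on a ball $U'\sub U$. Let $A\sub K^\times$ be a definable set with this germ. Then $A$ accumulates at $0$, and for all $x\in U'$ and $\epsilon\ne0$ the germ of $A(x,\epsilon)$ contains that of $A$.

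By Remark \ref{R:germs}(2), some $\theta\gg1$ fixes the germ of $A$. By saturation, choose $\epsilon\ne0$ with $\epsilon\theta^i\ll1$ for all $i<\omega$. By Fact \ref{F:top}(3), there are a ball $W\sub U'$ and $\eta\ne0$ such that
\[
A\cap\eta B\sub A(x,\epsilon)\quad\text{for all }x\in W.
\]
Fix $a\in W$. By saturation, all sufficiently small $c\in A$ satisfy $\theta^ic\in A\cap\eta B$ for every $i$. Take such a $c$, and use Remark \ref{R:germs}(3) to choose $\rho$ with $\rho^n\asymp c$. If $c$ is small enough, then $a+\rho B\sub W$.

Put $c_i=\theta^ic$. For $x\in a+\rho B$ we have $c_i\in A(x,\epsilon)$. A witness $y$ satisfies $\phi(x,y)\asymp c_i$ and $(y-x)^n\lesssim\epsilon\theta^ic\ll\rho^n$.
\end{claimproof}

Let $G=F-T_a^nF$, a tame function. Subtracting a polynomial of degree at most $n$ does not change Taylor remainders of order $n$, so
\[
G[x,y]=\phi(x,y)+\sum_{j=1}^n\frac{G^{(j)}(x)}{j!}(y-x)^{j-1}.
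\]
The left side of \eqref{eq:ind} is $G^{(j)}(x)$. Hence for distinct $x,y\in a+\rho B$, each term of the sum is $\lesssim\rho^{n-j+1}\rho^{j-1}$, and
\begin{equation}\label{eq:compare}
G[x,y]-\phi(x,y)\lesssim\rho^n.
\end{equation}

Define $H:B\to\hK$ by $H(u)=G(a+\rho u)/\rho$. Let $V\sub B$ be an $M$-ball, and let $i\geq1$. Take $u\in V\cap M$, put $x=a+\rho u$, and let $y=a+\rho u'$ be given by Claim \ref{C:scale}. Then $u'-u\ll1$, so $u'\in V$. Since $\phi(x,y)\asymp c_i\gg\rho^n$, estimate \eqref{eq:compare} gives
\[
H[u,u']=G[x,y]\asymp c_i.
\]
Thus the class of every $c_i$ is persistent for the tame function $H$. This contradicts Theorem \ref{T:secants}(2).
\end{proof}

We also obtain a higher order form of \cite[Corollary 5.4]{AHHJP}.

\begin{corollary}
Let $U\sub K$ be open and $f:U\to K$ definable, with $f^{(r+1)}=0$ outside a finite set. Then $U$ has a finite definable partition such that on each piece $f$ is given by a polynomial over $K$ of degree at most $r$.
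\end{corollary}
\begin{proof}
Suppose that $F$ is tame and $F'=0$ on a ball. By Corollary \ref{C:lipschitz} and Theorem \ref{T:first}, for a suitable $M$ there is a smaller ball on which all nonzero slopes are $\asymp1$, and all slopes are $\ll1$. So $F$ is constant there.

It follows that every ball in $U$ contains a ball on which $f^{(r)}$ is a constant $c$. Subtracting $cx^r/r!$ and repeating, we find a ball on which $f$ is a polynomial of degree at most $r$. Its coefficients lie in $K$, by interpolation. Thus $f$ is locally such a polynomial outside a finite set. The coefficients are locally constant definable functions, so they take finitely many values by Theorem \ref{T:exchange}.
\end{proof}

\subsection{Several variables}\label{s:several}

\begin{proof}[Proof of Theorem \ref{T:main}]
As noted in Section \ref{s:prelim}, the largest open set on which (1) and (2) hold is definable. We must show that it meets every box $V\sub U$, so we are free to shrink $V$.

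Let $H$ be tame on $V$. Its restrictions to lines parallel to the $i$-th axis are tame. By Theorem \ref{T:first}, the definable set on which $\partial_iH$ does not exist meets each such line in a finite set. By Fact \ref{F:top}(2), it is nowhere dense. Repeating this argument, we may assume that all iterated partial derivatives of $f$ of order at most $r$ exist and are tame on $V$.

Let $H$ be one of these derivatives, of order $r-n$, and let $i\le m$. Consider the points $x\in V$ for which there are $C,\eta\in K^\times$ such that
\begin{equation}\label{eq:line}
\Big|H(x+he_i)-\sum_{j=0}^n\frac{\partial_i^jH(x)}{j!}h^j\Big|\le|C|\,|h|^{n+1}
\end{equation}
for all $h\in\eta B$. By Proposition \ref{P:taylor}, applied on each line, these points are dense in $V$. By Fact \ref{F:top}(2) and (3), one pair $C,\eta$ works on a box. There are finitely many choices of $H$ and $i$. After shrinking $V$, we may therefore assume that \eqref{eq:line} holds for all of them, with a single $C$, whenever $x$ and $x+he_i$ lie in $V$.

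We claim that for each such $H$, uniformly in $x,y\in V$,
\begin{equation}\label{eq:multi}
H(y)=\sum_{|\alpha|\le n}\frac{\partial_1^{\alpha_1}\cdots\partial_m^{\alpha_m}H(x)}{\alpha!}(y-x)^\alpha+O(\|y-x\|^{n+1}).
\end{equation}
We prove this by induction on $l$, for pairs $x,y$ which differ only in the first $l$ coordinates. The case $l=0$ is trivial. For the inductive step, let $z\in V$ be obtained from $y$ by replacing $y_l$ with $x_l$. By \eqref{eq:line},
\[
H(y)=\sum_{j=0}^n\frac{\partial_l^jH(z)}{j!}(y_l-x_l)^j+O(\|y-x\|^{n+1}).
\]
The inductive hypothesis expands $\partial_l^jH(z)$ about $x$ with error $O(\|y-x\|^{n-j+1})$. Substituting these expansions gives \eqref{eq:multi}.

Letting $y\to x$ in \eqref{eq:multi} shows that each $H$ is continuous. The same proof applies with the coordinates taken in any other order. Two polynomials in $h$ of degree at most $n$ which differ by $O(\|h\|^{n+1})$ near $0$ are equal. Comparing quadratic terms, we get $\partial_i\partial_jH=\partial_j\partial_iH$ whenever $H$ has order at most $r-2$. This proves (1), and \eqref{eq:multi} with $H=\partial^\beta f$ is (2).
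\end{proof}

Apart from providing the topology, conditions (a)--(c) were used only in Proposition \ref{P:injective}. This suggests:

\begin{question}
Does Proposition \ref{P:injective} hold in every dp-minimal expansion of a nontrivially valued field of characteristic $0$?
\end{question}

\end{document}
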